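\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,natbib,tikz}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\def\pr{\mathrm{pr}}
\def\Lf{\mathcal{L}}
\def\Rt{\mathcal{R}}

\title{When are covariate-averaged nonparametric bounds sharp?\\ A necessary and sufficient graphical criterion for measures of benefit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariates are usually brought into nonparametric causal bounds by computing sharp bounds in each stratum and averaging. The average is valid, but it need not be sharp, and no general criterion for its sharpness has been available. We give one for randomized and instrumented studies with a common unmeasured confounder and any number of auxiliary variables, such as additional instruments, secondary outcomes and negative controls. The criterion can be read from the causal diagram. When it holds, averaging is sharp for every mean of a bounded function of the potential outcomes, including with continuous covariates. When it fails, averaging is not sharp for the probability of benefit, the probability of no harm or the relative treatment effect. The averaged bounds can then be almost vacuous even though the estimand is identified. For a single, possibly continuous, covariate that is independent of the confounder, we recover the sharp bounds from a finite-dimensional convex program, and solve it in closed form for the risk difference under noncompliance.\\
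covariate adjustment; instrumental variable; partial identification; probability of benefit; sharp bounds
\end{abstract}

\section{Introduction}

The share of patients who benefit from a treatment depends on the joint distribution of two potential outcomes, so in general it can only be bounded. For ordinal outcomes, sharp bounds are known in perfect trials \citep{huang2017,lu2018,lu2020}, and \citet{gabriel2023} derived them for confounded studies and trials with noncompliance. These bounds are often wide, and the main resource for narrowing them is the set of baseline covariates. \citet{gabriel2023} leave the efficient use of covariates as an open problem.

Covariates can in principle be added to the linear program of \citet{sachs2023}. However, the program grows very quickly and cannot accommodate continuous variables. The practical alternative is to average stratum-specific bounds. \citet{cai2007} did this under noncompliance, and \citet{lu2018} did it for measures of benefit. \citet{levis2023} and \citet{ji2023} developed inference for such averages. When nothing is assumed that links one stratum to another, the average is sharp; see \citet{dawid2022} and \citet{levis2023}.

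A directed acyclic graph (DAG) that contains the covariates usually does link the strata. \citet{jonzon2025} showed that the averaged bounds may then fail to be sharp, because different strata attain their bounds in incompatible causal models. They proved sharpness for one DAG with binary variables. They also pointed to the lack of a general graphical or distributional criterion, even for simple designs, and concluded that each setting must be studied separately. Other structural work on causal bounds concerns when the optimization is linear \citep{sachs2023,bellot2026} and how to shrink the linear program \citep{shridharan2023}, and does not settle this question.

We give a graphical criterion for the two-sided DAGs of \citet{sachs2023}, under conditions on the outcome and covariates that are stated below. We define a set of variables called the core. Apart from one case in which covariates are of no help, averaging is sharp if and only if every covariate that is independent of the confounder is a parent of every variable in the core. Sufficiency holds for a general class of estimands. Necessity holds for each of the three usual measures of benefit. For a single unconfounded covariate we also give a distributional criterion, together with the sharp bounds that replace the averaged ones.

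\section{Preliminaries}

Let $G$ be a DAG whose observed variables are divided into a left side $\Lf$ and a right side $\Rt$. An unmeasured variable $U$, independent of $\Lf$, is a parent of every variable in $\Rt$. No arrow points from $\Rt$ to $\Lf$, and the distribution of $\Lf$ is unrestricted. A \emph{$G$-model} consists of distributions for $\Lf$ and $U$ and nonparametric structural equations
\[
v=g_V(\mathrm{pa}_V,u),\qquad V\in\Rt,
\]
where $\mathrm{pa}_V$ holds the values of the observed parents of $V$. All error terms are absorbed into $U$.

The treatment $X$ is binary. It is either unconfounded, $X\in\Lf$, in which case it has no children in $\Lf$, or confounded, $X\in\Rt$. The outcome $Y\in\Rt$ is a descendant of $X$ with $K$ ordered levels and potential outcomes $Y(0)$ and $Y(1)$. The covariates form a set $S$ of observed variables other than $X$ and $Y$. They take values in standard Borel spaces, and all other observed variables are categorical. A \emph{left covariate} is independent of $U$, whereas a \emph{right covariate} is confounded.

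\begin{assumption}\label{as}
(a) $Y$ has no children.
(b) Every left covariate is a parent of $Y$, and every observed parent of a right covariate is a covariate.
(c) If $X\in\Rt$, then every parent of $Y$ in $\Rt$ other than $X$ is a covariate.
\end{assumption}

Thus the outcome is measured last, the covariates are baseline variables that may affect it, and mediators are allowed when the treatment is unconfounded. The rest of the graph is arbitrary.

We consider estimands $\gamma=E[h\{Y(0),Y(1),S\}]$ with $h$ bounded and measurable. These include the risk difference, the value of a covariate-dependent treatment rule, and
\[
\psi=\pr\{Y(1)\ge Y(0)\},\qquad \theta=\pr\{Y(1)>Y(0)\},\qquad \phi=\theta-\pr\{Y(1)<Y(0)\},
\]
which are the probability of no harm, the probability of benefit and the relative treatment effect. The \emph{sharp lower bound} is the infimum of $\gamma$ over the $G$-models that generate the observed distribution. We always suppose that at least one such model exists. Upper bounds are obtained by replacing $h$ with $-h$.

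\subsection{Previous bounds}

Fix a stratum $S=s$. A \emph{response type} lists, for each variable in $\Rt\setminus S$, a function that determines it from its observed parents outside $S$. There are finitely many types. By Assumption \ref{as}(b), $U$ is independent of $\Lf\setminus S$ given $S$, and hence so is the type.

Let $Q(s)$ be the polytope of type distributions $q$ that reproduce the observed distribution in stratum $s$. The conditional estimand is a linear function $\gamma_s(q)$. As in \citet{balke1997} and \citet{sachs2023}, the sharp bound for the stratum on its own is
\[
\ell(s)=\min_{q\in Q(s)}\gamma_s(q).
\]
In the designs of \citet{lu2018}, \citet{lu2020} and \citet{gabriel2023}, this is their symbolic bound evaluated at the conditional probabilities. The \emph{averaged lower bound} is $E\{\ell(S)\}$. It is valid because every $G$-model induces an element of $Q(s)$ in almost every stratum. The question is whether one $G$-model can be optimal in all strata at once \citep[Proposition 2]{jonzon2025}.

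\section{Novel results}

For $V\in\Rt$, let $d(V)$ be the set of its parents in $\Lf$, with the convention that $X$ is omitted from $d(Y)$. Let $a(V)$ be the set of variables in $\Lf$ that have a directed path to $V$ whose remaining vertices all lie in $\Rt$. When $X\in\Rt$, an \emph{instrument} is a member of $a(X)\setminus d(Y)$.

\begin{definition}
The \emph{core} is the smallest subset of $\Rt$ that contains $Y$ and is closed under the following rule: if $W$ is in the core and $a(V)\not\subseteq d(W)$, then $V$ is in the core.
\end{definition}

If $a(V)\subseteq d(W)$, the equation for $W$ can compute $V$ from $U$, so $V$ acts like a baseline variable for $W$. The rule adds the variables for which this fails. Finding the core takes at most $|\Rt|^2$ set comparisons.

\begin{definition}
The pair $(G,S)$ satisfies the \emph{averaging criterion} if either
\begin{enumerate}
\item[(i)] $X\in\Rt$ and there is no instrument, or
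\item[(ii)] every left covariate is a parent of every variable in the core.
\end{enumerate}
\end{definition}

\subsection{Settings in which averaging is sharp}

\begin{theorem}\label{suff}
Suppose that Assumption \ref{as} and the averaging criterion hold. Then, for all state spaces, all observed distributions compatible with $G$ and all estimands $\gamma$, the averaged bounds are sharp and are attained.
\end{theorem}

\noindent All proofs are in the supplementary materials.

The criterion places no condition on right covariates, so averaging over confounded covariates alone is always sharp. Also, the core does not depend on $S$. Outside case (i), Theorem \ref{suff} therefore allows averaging over all of $\bigcap_W d(W)$, where $W$ ranges over the core. The next theorem shows that no other left parent of $Y$ can be added.

\subsection{Settings in which averaging is not sharp}

\begin{theorem}\label{nec}
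Suppose that Assumption \ref{as} holds and the averaging criterion fails. Then there are finite state spaces, with $X$ binary, and a strictly positive observed distribution compatible with $G$, for which the averaged lower bounds on $\psi$, $\theta$ and $\phi$ are all strictly below the sharp lower bounds. Reversing the order of the levels of $Y$ gives the corresponding statement for the upper bounds.
\end{theorem}

For each of the three measures, the criterion is therefore necessary and sufficient for averaging to be sharp over all state spaces and distributions. The three standard designs are immediate special cases.

\begin{corollary}
Suppose that Assumption \ref{as} holds and that the only variables are $X$, $Y$, the covariates and, in (c), an instrument. For $\psi$, $\theta$ and $\phi$:
\begin{enumerate}
\item[(a)] in a perfect trial, the averaged bounds are sharp;
\item[(b)] in a confounded study, the averaged bounds are sharp and equal the unadjusted bounds;
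\item[(c)] under noncompliance, the averaged bounds are sharp for all state spaces and distributions if and only if every left covariate is a parent of $X$.
\end{enumerate}
\end{corollary}

\subsection{Sharp bounds when the criterion fails}

Suppose now that $S$ is a single left covariate, possibly a vector. Let $N$ be the set of variables in $\Rt$ that are not its children. For a distribution $r$ of the response functions of $N$, let $\ell(s,r)$ be the minimum of $\gamma_s(q)$ over those $q\in Q(s)$ whose margin on $N$ is $r$. Put $\ell(s,r)=\infty$ if there is no such $q$.

\begin{theorem}\label{repair}
In this setting, with or without Assumption \ref{as}, the sharp lower bound is
\[
\min_r E\{\ell(S,r)\},
\]
which is a finite-dimensional convex program. The averaged lower bound is $E\{\min_r\ell(S,r)\}$. It is sharp at a given observed distribution if and only if a single $r$ minimizes $\ell(s,\cdot)$ for almost every $s$.
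\end{theorem}

Consider Figure \ref{fig}(a), with a binary instrument $Z$ and $0<\pr(Z=1\mid S)<1$. Here $N=\{X\}$, and $r$ is determined by the proportion of defiers. For any $K$, the sharp bounds therefore require only a one-dimensional convex minimization. For $K=2$, where $\phi$ is the risk difference, the solution is explicit. Write $p_{xy\cdot z}(s)=\pr(X=x,Y=y\mid Z=z,S=s)$ and
\[
\delta(s)=\max_{x}\Big\{\pr(X=x\mid Z=1-x)-\sum_y\min_z p_{xy\cdot z}(s)\Big\}.
\]

\begin{result}\label{iv}
In the setting of Figure \ref{fig}(a) with $K=2$, let $\delta^*$ be the essential supremum of $\delta(S)$, let $\pi_x=\pr(X=x\mid Z=1-x)-\delta^*$, and let
\[
b_{xy}=E\big[p_{xy\cdot0}(S)+p_{xy\cdot1}(S)-\min\{\pi_x,\,p_{xy\cdot0}(S),\,p_{xy\cdot1}(S)\}\big].
\]
The sharp bounds are $b_{00}+b_{11}-1\le\phi\le 1-b_{01}-b_{10}$.
\end{result}

The averaged Balke--Pearl bounds are the same expressions with $\delta(S)$ in place of $\delta^*$. They overlook that defiers revealed in one stratum must be present in all strata.

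\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,scale=0.9]
\node (z) at (0,0) {$Z$}; \node (x) at (1.4,0) {$X$}; \node (y) at (3,0) {$Y$};
\node (u) at (2.2,1.1) {$U$}; \node (s) at (3,-1.2) {$S$};
\draw[->] (z)--(x); \draw[->] (x)--(y); \draw[->] (u)--(x); \draw[->] (u)--(y); \draw[->] (s)--(y);
\node at (1.5,-2) {(a)};
\begin{scope}[xshift=5cm]
\node (x2) at (0,0) {$X$}; \node (y2) at (2,0) {$Y$}; \node (w2) at (0.8,1.1) {$W$};
\node (u2) at (2.8,1.1) {$U$}; \node (s2) at (2,-1.2) {$S$};
\draw[->] (x2)--(y2); \draw[->] (x2)--(w2); \draw[->] (u2)--(y2); \draw[->] (u2)--(w2); \draw[->] (s2)--(y2);
\node at (1.4,-2) {(b)};
\end{scope}
\begin{scope}[xshift=9.6cm]
\node (z3) at (0,0) {$Z$}; \node (x3) at (1.4,0) {$X$}; \node (y3) at (3,0) {$Y$}; \node (w3) at (4.6,0) {$W$};
\node (u3) at (3,1.1) {$U$}; \node (s3) at (2.2,-1.2) {$S$}; \node (a3) at (3.8,-1.2) {$A$};
\draw[->] (z3)--(x3); \draw[->] (x3)--(y3); \draw[->] (u3)--(x3); \draw[->] (u3)--(y3); \draw[->] (u3)--(w3);
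\draw[->] (s3)--(x3); \draw[->] (s3)--(y3); \draw[->] (a3)--(y3); \draw[->] (a3)--(w3);
\node at (2.3,-2) {(c)};
\end{scope}
\end{tikzpicture}
\caption{Three settings in which averaging over $S$ is not sharp.\label{fig}}
\end{figure}

\section{Examples}

In Figure \ref{fig}(a), let $X$ be a fair bit that is independent of $(Z,S)$ in the observed data, and let $S$ be binary with $\pr(S=1)=\epsilon>0$. Suppose that $Y=X$ when $S=0$, and that $Y$ is the indicator of $X=Z$ when $S=1$. The stratum $S=1$ rules out always-takers and never-takers, since their outcomes cannot change with $Z$. Compliance types do not depend on $S$, so everyone with $S=0$ benefits and no one with $S=1$ does. Hence $\theta=\phi=1-\epsilon$ is identified. On its own, the stratum $S=0$ is also compatible with a population of always-takers and never-takers in which no one benefits. The averaged bounds are therefore $[0,1-\epsilon]$.

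Figure \ref{fig}(b) is a perfect trial with a secondary outcome $W$. Let $S$ be a fair bit, let $W$ be a fair bit in each arm, and let $Y=W+SX$ modulo 2. The probability of benefit is $\pr\{W(0)=0,W(1)=1\}$ when $S=0$, and $\pr\{W(0)=0,W(1)=0\}$ when $S=1$. Each can lie anywhere in $[0,1/2]$, so the averaged bounds are $[0,1/2]$. But the two sum to $1/2$, so $\theta=1/4$.

Figure \ref{fig}(c) shows why the core must be defined recursively. The covariate $S$ affects both treatment and outcome, and the only left parent of the negative control $W$ is also a parent of $Y$. Nevertheless $Z$ puts $X$ in the core, and then $A$ puts $W$ in the core. Averaging over $S$ is not sharp. It becomes sharp if the arrow $A\to X$ is added.

\section{Discussion}

Within the class considered here, sharpness of an averaged bound no longer needs a separate argument for each design. When the criterion holds, symbolic bounds derived without covariates can be averaged with no loss. When it fails, the DAG contains identifying information that averaging discards. That information comes from declaring a covariate to be independent of the confounder and absent from some structural equation, so it is only as credible as those declarations.

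Some questions remain open. The necessity proof may need many outcome levels, and we have not found the smallest state spaces that suffice. For the risk difference, we have proved sufficiency throughout the class, but necessity only in particular graphs, such as Figure \ref{fig}(a). We have not treated graphs with several independent confounders or graphs outside Assumption \ref{as}. Finally, inference for Result \ref{iv} must deal with the supremum in $\delta^*$, which a rare stratum can determine.

\appendix
\section*{Supplementary materials}

The sufficiency proofs glue distributions together along a common margin, a standard device used for instance by \citet{fine1982}. Lemma \ref{read} uses the principle behind the instrumental inequality of \citet{pearl1995}. Fixing the compliance-type distribution, as in Result \ref{iv}, follows \citet{richardson2010}.

\subsection*{Proof of Theorem \ref{suff}}

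Start from any $G$-model that generates the observed distribution. By Assumption \ref{as}(b), $S$ is a function of $U$ and the left covariates.

Suppose first that (i) holds. The equation for $Y$ has $U$, $a(X)$ and the left covariates among its arguments. It can therefore compute $S$, the treatment $X^\circ$ actually received, and the actual outcome $Y^\circ$. Change this equation so that it returns $Y^\circ$ when its treatment argument is $X^\circ$, and otherwise returns the value of the missing potential outcome that minimizes $h$. By Assumption \ref{as}(c), intervening on $X$ does not affect the other parents of $Y$.

The observed distribution is unchanged, and $\gamma$ now equals the mean of this pointwise minimum. The conditional mean of the minimum is at most $\ell(s)$, so the averaged bound is attained. If $h$ does not involve $S$, the resulting value depends only on the distribution of $(X,Y)$, which gives part (b) of the corollary.

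Now suppose that (ii) holds and (i) does not. Let $H$ be the set of variables in $\Rt$ outside the core. Let $C$ consist of the left covariates and all members of $a(V)$ for $V\in H$. We need three facts.
\begin{itemize}
\item $C\subseteq d(W)$ for every $W$ in the core, by (ii) and the definition of the core.
\item $H$ contains every right covariate $V$, because $a(V)$ consists of left covariates. It also contains the right-side parents of its members, because $a(\cdot)$ increases along arrows and $Y$ has no children. In particular, $H$ is a function of $(U,C)$.
\item Neither $H$ nor $C$ contains $X$ or a descendant of $X$. This is because $X\notin d(Y)$ when $X\in\Lf$, and because there is an instrument when $X\in\Rt$.
\end{itemize}

Let $q_s$ be the lexicographically smallest minimizer defining $\ell(s)$, which is a measurable function of $s$. Take a value $c$ of $C$ that has positive probability given $s$. A response type determines the value $H_c$ of $H\setminus S$ at $(c,s)$. It also determines the response functions $R_c$ of the core variables when their parents in $C\cup H$ are held at the values given by $(c,s,H_c)$.

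Keep the original $U$ and the original equations for $H$, and append to $U$ an independent uniform variable $\xi$. Each core variable reads $c$ from its parents and computes $H$, and hence $s$, from $(U,c)$. Using $\xi$ and a rule common to all core variables, it draws $R$ from the conditional distribution of $R_c$ under $q_s$, given that $H_c$ equals the computed value of $H\setminus S$. It then applies its own component of $R$ to its remaining parents. This defines a $G$-model.

Given $\Lf$ and $S$, the variables $H\setminus S$ have their observed conditional distribution. This is also the distribution of $H_c$ under $q_s$, since $q_s\in Q(s)$. Hence $(H\setminus S,R)$ is conditionally distributed as $(H_c,R_c)$ under $q_s$. Together with $\Lf$ and $S$, this pair determines all observed variables and, by the third fact, both potential outcomes. The new model therefore generates the observed distribution and has $\gamma=E\{\ell(S)\}$. \qed

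\subsection*{Proof of Theorem \ref{nec}}

Let $G^+$ be obtained from $G$ by making every left covariate a parent of every variable in $\Rt$. We construct a distribution $P$ and a number $\tau$ such that:
\begin{enumerate}
\item[(A)] some $G$-model generates $P$;
\item[(B)] some $G^+$-model generates $P$, with $\theta=\tau$ and $Y(0)\ne Y(1)$ always;
\item[(C)] every $G$-model that generates $P$ has $\theta>\tau$.
\end{enumerate}
A $G^+$-model induces an element of $Q(s)$ in each stratum. By (B), the averaged lower bounds on $\psi$, $\theta$ and $\phi$ are therefore at most $\tau$, $\tau$ and $2\tau-1$. The sharp lower bound on $\theta$ is the value of a finite linear program, so it is attained, and by (C) it exceeds $\tau$. Since $\psi\ge\theta$ and $\phi\ge2\theta-1$, all three gaps are strict. Positivity of $P$ is arranged at the end.

\paragraph{The chain.}
Call a left variable a \emph{treatment input} if it is $X$ or an instrument. One exists, since (i) fails.

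Since (ii) fails, there is a sequence $Y=W_0,W_1,\dots,W_k$ with $a(W_j)\not\subseteq d(W_{j-1})$ for each $j\ge1$, such that some left covariate $T$ is not a parent of $W_k$. Take a shortest such sequence. Then $k\ge1$, each of $W_0,\dots,W_{k-1}$ is a child of all left covariates, and
\[
a(W_l)\subseteq d(W_j)\qquad(l\ge j+2).
\]
Choose $B_j\in a(W_j)\setminus d(W_{j-1})$, taking $B_1$ to be a treatment input if possible. It follows that:
\begin{itemize}
\item no $B_j$ is a covariate, and $B_j\notin a(W_l)$ for $l>j$;
\item $B_2,\dots,B_k$ are parents of $Y$;
\item no treatment input lies in $a(W_l)$ for $l\ge2$.
\end{itemize}

\emph{Layer $j$} consists of the right variables on a shortest directed path from $B_j$ to $W_j$ through $\Rt$. It contains neither $Y$ nor a covariate. None of its members belongs to, or is an ancestor of, a later layer. The \emph{side parents} of $W_j$ are its observed parents other than $B_j$ and the members of layer $j$.

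In all the constructions below, the left variables are independent and uniform, and $T$ is a bit with value $s$. Any variable that is not mentioned is constant. Since all left values have positive probability, a relation that holds with probability one in $P$ holds for all left values at almost every $u$.

\paragraph{Labels.}
Labels are binary strings, added coordinatewise modulo 2. Put $\Lambda_{k+1}=\{0,1\}$ and $\Lambda_j=\Lambda_{j+1}\times\Lambda_{j+1}\times\{0,1\}$. Let $B_j$ be a table of bits indexed by $\Lambda_{j+1}\times\Lambda_{j+1}$. For $\lambda=(\lambda',\rho,c)\in\Lambda_j$, define
\[
f_\lambda(B_j)=B_j[\lambda',\rho]+c .
\]
These functions are distinct, and each equals 1 on exactly half of the tables. Hence $f_\lambda\le f_\mu$ pointwise implies $\lambda=\mu$.

The label $\lambda$ \emph{generates} layer $j$ as follows. Put $p=f_\lambda(B_j)$. If the layer consists of $W_j$ alone, then $W_j=p$. Otherwise the variables before $W_j$ all equal $p$, and $W_j=\rho+p\lambda'$. The label $\lambda'$ generates the later layers in the same way.

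For $\sigma\in\{0,1\}$, let $M(\sigma)$ be the mechanism with $\lambda_{k+1}=\sigma$ and $\lambda_j=(\lambda_{j+1},\rho_j,c_j)$, where the $\rho_j$ and $c_j$ are independent uniform components of $U$. Whatever the left values, $(p,\rho_j)$ is uniform given $\lambda_{j+1}$. So the distribution of the layers does not depend on $\sigma$ or on the left variables. The mechanism $M(\sigma)$ is allowed in $G$ if $\sigma$ is a constant or a component of $U$. The mechanism $M(s)$ is allowed in $G^+$.

A label in $\Lambda_j$ \emph{fits} if its first digit is $s$ and it generates the actual values of layers $j,\dots,k$. Fix a $G$-model and a value $u$. For $j\le k$, a \emph{level-$j$ reading} is a function of $s$, $B_{j+1},\dots,B_k$ and the values of layer $j$, whose value fits for all $s,B_j,\dots,B_k$. A level-$(k+1)$ reading is a constant that equals $s$ for both values of $s$, which is impossible. We use the following observation.
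\begin{itemize}
\item[$(*)$] A label in $\Lambda_{j+1}$ that always fits, and is determined by $u$ and the side parents of $W_j$, is a level-$(j+1)$ reading.
\end{itemize}
To see this, note that the nonconstant side parents of $W_j$ are among $T$, $B_{j+2},\dots,B_k$ and the later layers, because $B_{j+1}$ is not a parent of $W_j$. Layers beyond $j+1$ are functions of $u,s,B_{j+2},\dots,B_k$. For $j=k$ all side parents are constant, because $T$ is not a parent of $W_k$.

\begin{lemma}\label{read}
Consider a $G$-model in which the only nonconstant variables of $\Rt$ that are ancestors of layers $j,\dots,k$ lie in these layers. Then, for almost every $u$, there is no level-$j$ reading.
\end{lemma}

\begin{proof}
We use downward induction from $j=k+1$. Suppose that there is a level-$j$ reading with $j\le k$. Fix $s,B_{j+1},\dots,B_k$ and vary $B_j$. The side parents of $W_j$ do not change.

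Because the reading fits, the values of layer $j$ are determined by one bit $p$. Indeed, either $W_j=p$ is the whole layer, or its predecessors all equal $p$ and $B_j$ is not a parent of $W_j$. The reading is thus a label $\lambda^p$ that depends only on $p$, and $f_{\lambda^p}(B_j)=p$.

No $f_\lambda$ is constant, so both values of $p$ occur. If $f_{\lambda^0}(B_j)=1$, then $p=1$, and so $f_{\lambda^1}(B_j)=1$. Hence $f_{\lambda^0}\le f_{\lambda^1}$, and $\lambda^0=\lambda^1=(\lambda',\rho,c)$, say.

If the layer is $W_j$ alone, the equation for $W_j$, as a function of $B_j$, is $f_{(\lambda',\rho,c)}$. Otherwise that equation returns $\rho$ at $p=0$ and $\rho+\lambda'$ at $p=1$. In both cases $\lambda'$ is determined by $u$ and the side parents. By $(*)$ it is a level-$(j+1)$ reading, contrary to the induction hypothesis.
\end{proof}

We now build $P$ in three exhaustive cases. Layers $2,\dots,k$ are always as above. Cases 1 and 3 modify layer 1, and the argument for $(*)$ is unaffected. When $X\in\Rt$, Assumption \ref{as}(c) implies that $Y(0)$ and $Y(1)$ do not depend on any instrument.

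\paragraph{Case 1: $W_1\neq X$ and $B_1$ is a treatment input.}
Let $B_1$ be a bit $b$. Enlarge layer 1 by a path from $B_1$ to $X$ if $X\in\Rt$, and otherwise by a path from $X=B_1$ to $Y$, omitting $Y$. Every variable in layer 1 copies $b$, so that $X=b$. In addition, $W_1$ displays $\rho+b\lambda_2$, where $\rho$ is uniform on $\Lambda_2$. The label $\lambda_2$ and the later layers come from $M(s)$. Number the pairs $(\lambda_2,\rho)$ by integers $n$, and put $Y(x)=2n+1-x$. This $G^+$-model defines $P$ and satisfies (B) with $\tau=0$.

For (A), use $M(0)$ for the later layers, and let $W_1$ display an independent uniform string. All variables other than $Y$ then have their distribution under $P$. The equation for $Y$ has access to $u,b,s,B_2,\dots,B_k$. It can therefore compute all those variables and draw $Y$ from its conditional distribution under $P$.

For (C), suppose that a $G$-model generates $P$ with $\theta=0$, and fix $s,B_2,\dots,B_k$. The value $Y(x)$ is the outcome observed at $b=x$, so $Y(x)=2n_x+1-x$, where $n_0$ and $n_1$ have the same distribution. Since $\theta=0$, we have $n_1\le n_0$, and hence $n_1=n_0$ almost surely.

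This common number encodes a pair $(\lambda_2,\rho)$ in which $\lambda_2$ fits, and $W_1$ displays $\rho$ at $b=0$ and $\rho+\lambda_2$ at $b=1$. Thus $\lambda_2$ is determined by $u$ and the side parents of $W_1$. This contradicts $(*)$ and Lemma \ref{read}.

\paragraph{Case 2: $a(W_1)$ contains no treatment input.}
Let one treatment input be a bit $b$, and copy it along a path to $X$ if $X\in\Rt$, and otherwise along a path to $Y$. No variable on this path belongs to, or is an ancestor of, a layer. Order the levels of $Y$ as a bottom level, a low code for each label in $\Lambda_1$, a high code for each label, and a top level. The outcome $Y(0)$ will be a low code or the top level, and $Y(1)$ a high code or the bottom level. There are no ties, and a unit benefits exactly when both outcomes are codes.

For (A), use $M(\sigma)$, where $\sigma$ is a fair bit in $U$. Let both $Y(0)$ and $Y(1)$ encode $\lambda_1$ if $\sigma=s$, and let neither be a code otherwise. This defines $P$.

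For (B), use $M(s)$, and let an independent fair bit choose exactly one of $Y(0)$ and $Y(1)$ to encode $\lambda_1$. The distribution of the layers does not depend on $\sigma$, so this model also generates $P$. It has $\theta=0$, and we take $\tau=0$.

For (C), consider any $G$-model that generates $P$. Given the other left values, each of $Y(0)$ and $Y(1)$ is a code with probability $1/2$. If $\theta=0$, exactly one of them is a code, for all left values and almost every $u$. Its label fits, because the layers do not depend on $b$. Since $B_1$ is not a parent of $Y$, this label is a level-1 reading. This contradicts Lemma \ref{read}.

\paragraph{Case 3: $W_1=X$.}
Here $B_1$ is an instrument, which we call $Z$. It is a table of bits as above, and the variables before $X$ in layer 1 copy the whole table. Number the labels in $\Lambda_1$ by $n(\lambda)\in\{0,\dots,m-1\}$.

For $\tau\in[0,1]$, define a $G^+$-model as follows. Take $\lambda_1$ and layers $2,\dots,k$ from $M(s)$, and put $Y(1)=m$. Independently, with probability $\tau$, put $X=f_{\lambda_1}(Z)$ and $Y(0)=n(\lambda_1)$. Otherwise put $X=1$ and $Y(0)=m+1$. Call the resulting distribution $P_\tau$. This model satisfies (B).

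Take any $G$-model that generates $P_\tau$, fix $s,B_2,\dots,B_k$, and write $X(z)$ for the treatment at $Z=z$. Call a unit \emph{active} if $X(z)=0$ for some $z$. An active unit has $Y(0)=n(\lambda)$ for some $\lambda$, and has $X(z)=0$ only where $f_\lambda(z)=0$. It is therefore treated at some other $z$, so $Y(1)=m$ and the unit benefits.

Looking at any $z$ with $f_\lambda(z)=0$ shows that the active units with label $\lambda$ have probability at least $\tau\,\pr(\lambda_1=\lambda)$. Hence $\theta\ge\tau$. Equality requires that the active units have probability $\tau$, and that each of them has $X(\cdot)=f_\lambda$.

Let $J$ be the set of $\tau$ for which some $G$-model generates $P_\tau$ with $\theta=\tau$. It is closed, being the projection of a polytope, and it contains 0. It does not contain 1. Otherwise almost every unit would have $X(\cdot)=f_\lambda$ for a label $\lambda=(\lambda_2,\rho,c)$ in which $\lambda_2$ fits. Then $\lambda_2$ would be determined by $u$ and the side parents of $X$, contrary to $(*)$ and Lemma \ref{read}. So $\tau^*=\max J<1$, and (C) holds for $P_\tau$ whenever $\tau>\tau^*$. It remains to prove (A) for one such $\tau$.

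Take a $G$-model that witnesses $\tau^*\in J$, with constant equations for the constant variables. The later layers have their usual distribution among the active units, and hence also among the inactive ones. The equation for $X$ can tell whether a unit is active from $u$ and its side parents. The equation for $Y$ can tell this from $u,s,B_2,\dots,B_k$.

Append to $U$ an independent mark $\zeta$, uniform on the $n_Z$ values of $Z$, and change the equations for inactive units only. Let such a unit have $X=0$ exactly when $Z=\zeta$. Let $Y(0)=n(\lambda)$, where $\lambda$ is drawn from the conditional distribution of $\lambda_1$ under $M(s)$, given $B_2,\dots,B_k$, the later layers and the event $f_{\lambda_1}(\zeta)=0$.

Under $M(s)$, $f_{\lambda_1}(z)$ is a fair bit independent of the later layers. At every $z$, the change therefore adds mass $(1-\tau^*)/n_Z$ to the event $X=0$, with the correct distribution of $Y$ and the layers. The later layers are unaffected, because $X$ is not their ancestor. The new $G$-model generates $P_\tau$ with $\tau=\tau^*+2(1-\tau^*)/n_Z$, which lies in $(\tau^*,1]$.

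\paragraph{Positivity.}
Give each constant left variable a second, equally likely value that has no effect. Give each constant right variable a second value of probability zero. Properties (A)--(C) are preserved.

By Theorem \ref{suff}, the averaged bounds are the sharp bounds under $G^+$. Both sets of bounds are thus values of linear programs whose right-hand side is the conditional distribution of $\Rt$ given $\Lf$. They are therefore continuous on the polytope of conditional distributions compatible with $G$. The uniform distribution lies in this polytope. Mixing in a small amount of it makes $P$ strictly positive and preserves the gaps. \qed

\subsection*{Proof of Theorem \ref{repair}}

In any $G$-model, the response functions of $N$ have a distribution $r$ that does not depend on $S$. So $\gamma\ge E\{\ell(S,r)\}$.

Conversely, take $r$ with $E\{\ell(S,r)\}<\infty$, and choose measurable minimizers $q_s$ with margin $r$. Let $U$ consist of a draw from $r$ and an independent uniform variable. The variables in $N$ use the drawn response functions. The other variables in $\Rt$ are children of $S$. They use the uniform variable to draw their response functions jointly from $q_s$, conditionally on those of $N$. This $G$-model generates the observed distribution and has $\gamma=E\{\ell(S,r)\}$.

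Each function $\ell(s,\cdot)$ is convex and lower semicontinuous, and these functions are uniformly bounded below. By Fatou's lemma their expectation has the same properties, so it attains its minimum on the simplex. The last two assertions follow from $\ell(s)=\min_r\ell(s,r)$. \qed

\subsection*{Proof of Result \ref{iv}}

Let $\delta$ be the proportion of defiers. The proportion of units with $X=x$ at both values of $Z$ is $\pi_x(\delta)=\pr(X=x\mid Z=1-x)-\delta$. In stratum $s$, let $m_{xy}$ be the mass of these units with $Y(x)=y$. Then
\[
0\le m_{xy}\le\min_z p_{xy\cdot z}(s),\qquad \sum_y m_{xy}=\pi_x(\delta).
\]
Conversely, any such masses extend to an element of $Q(s)$, by pairing the remaining observed mass across the two arms to form compliers and defiers. Thus $\delta$ is feasible in stratum $s$ exactly when $\delta\ge\delta(s)$ and both $\pi_x(\delta)$ are nonnegative.

We have
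\[
\pr\{Y(x)=y\mid s\}\ge p_{xy\cdot0}(s)+p_{xy\cdot1}(s)-m_{xy},
\]
with equality when $Y(x)\neq y$ for all units that never receive $x$. The largest feasible $m_{xy}$ is $\min\{\pi_x(\delta),p_{xy\cdot0}(s),p_{xy\cdot1}(s)\}$, and the choices for $x=0$ and $x=1$ are unrelated. Now
\[
\phi=\pr\{Y(0)=0\}+\pr\{Y(1)=1\}-1=1-\pr\{Y(0)=1\}-\pr\{Y(1)=0\},
\]
so both stratum bounds widen as $\delta$ decreases. The smallest $\delta$ that is feasible in almost every stratum is $\delta^*$. Theorem \ref{repair} completes the proof. \qed

\end{document}
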